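\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\wt}{w_{\mathrm{top}}}
\DeclareMathOperator{\sgn}{sgn}

\title{Eight-partitions by orthogonal hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Makeev problem asks for the least dimension in which given masses admit $k$ mutually orthogonal hyperplanes, any $\ell$ of which cut each mass into $2^\ell$ equal parts. We solve it for one mass and $\ell=3$ whenever $k\geq4$ is a power of two: the answer is $(k+1)(k+2)/6$. This is asymptotically one third of the standard upper bound. The result is a special case of a sharp theorem that allows any number of masses and arbitrary further conditions of odd order. For $2^q$ masses we determine the dimension for $\ell=3$ up to a factor $1+3/k$, again when $k$ is a power of two. For other values of $k$ we improve the leading constant of the upper bound, but do not reach the exact value. The proofs rest on the non-vanishing of long products of linear forms in the mod~2 cohomology of real Grassmannians.
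\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A \emph{mass} in $\R^d$ is a non-zero finite Borel measure that vanishes on every affine hyperplane. A family of $\ell$ hyperplanes \emph{equipartitions} a mass if the $2^\ell$ orthants that it determines have equal measure. The question of which dimensions guarantee such a family goes back to Gr\"unbaum~\cite{Gru}, Hadwiger~\cite{Had} and Ramos~\cite{Ram}.

\medskip
Makeev~\cite{Mak} considered $d$ mutually orthogonal hyperplanes in $\R^d$, any two of which equipartition a given mass. Blagojevi\'c and Karasev~\cite{BK} then posed the following general problem, with and without the orthogonality requirement. Determine the least integer
$$d=\Delta^{\perp}(m,\ell/k)$$
such that, for any $m$ masses in $\R^d$, there are $k$ mutually orthogonal hyperplanes, any $\ell$ of which equipartition each mass.

\medskip
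The usual upper bounds come from a product of linear forms over $\F$, in which one has to find a monomial whose exponents are all small; see~\cite{BK,MVZ,Sim}. Mejia, Simon and Zhang~\cite{MSZ} carry this out for $\ell=2$ and arbitrary $k$, and for $\ell=3$ and $k=4$. For $\ell=3$ and general $k$, the bounds known to us are no better than the one given by the lexicographically leading monomial. For one mass this is $(k^2-k+2)/2$; see Musin~\cite{Mus} for orthogonal versions of such bounds. A count of parameters, on the other hand, only asks for dimension about $k^2/6$.

\medskip
Our first result shows that the parameter count is exactly right for infinitely many $k$.

\begin{theorem}[Corollary~\ref{eight}]\label{main}
Let $k\geq4$ be a power of two. Then
$$\Delta^{\perp}(1,3/k)=\frac{(k+1)(k+2)}{6}.$$
\end{theorem}

For instance, every mass in $\R^{15}$ admits eight mutually orthogonal hyperplanes, any three of which cut it into eight equal parts, while some mass in $\R^{14}$ does not. The first values are as follows.
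$$
\begin{array}{l|ccccc}
k&4&8&16&32&64\\ \hline
\text{leading monomial bound}&7&29&121&497&2017\\
\Delta^{\perp}(1,3/k)&5&15&51&187&715
\end{array}
$$

\medskip
To state the general result, we write an \emph{orthogonal arrangement} as $H=(u_i,t_i)_{1\leq i\leq k}$, where the vectors $u_i\in\R^d$ are orthonormal and the $i$-th hyperplane is $\langle u_i,z\rangle=t_i$. For a mass $\mu$ and a subset $S\subseteq[k]=\{1,\ldots,k\}$, set
$$\mu_S(H)=\int_{\R^d}\,\prod_{i\in S}\sgn\bigl(\langle u_i,z\rangle-t_i\bigr)\,d\mu(z).$$
We say that $H$ \emph{balances $\mu$ in order $j$} if $\mu_S(H)=0$ whenever $|S|=j$. By Fourier inversion on $\{\pm1\}^\ell$, any $\ell$ of the hyperplanes equipartition $\mu$ if and only if $H$ balances $\mu$ in orders $1,\ldots,\ell$ (compare~\cite{MSZ,Sim}).

\begin{theorem}[Theorem~\ref{sharp}]\label{mainodd}
Let $k\geq2$ be a power of two, and let $I_1,\ldots,I_m$ be sets of odd integers in $[k]$ with $1\in I_1$. The following are equivalent.
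\begin{enumerate}
\item For any masses $\mu^1,\ldots,\mu^m$ in $\R^d$, some orthogonal arrangement of $k$ hyperplanes balances $\mu^1$ in order $2$, and each $\mu^r$ in all the orders in $I_r$.
\item $\displaystyle d\geq k-1+\frac1k\sum_{r=1}^m\sum_{j\in I_r}\binom kj$.
\end{enumerate}
\end{theorem}

We do not solve the problem for all $m$, $\ell$ and $k$. For $\ell=3$, outside the range of Theorem~\ref{main}, we prove the following estimates.

\begin{theorem}[Corollary~\ref{several} and Proposition~\ref{allk}]\label{mainbounds}
Let $k\geq3$, and let $K\geq k$ and $M\geq m$ be powers of two. Then
$$\frac{m(k^2+5)}{6}+\frac{k-1}{2}\;\leq\;\Delta^{\perp}(m,3/k)\;\leq\;M\left(k+\frac{(K-1)(K-2)}{6}\right).$$
Furthermore, $\Delta^{\perp}(1,3/k)\leq\frac{26}{75}k^2+O(k)$ as $k$ runs through all integers.
\end{theorem}

When $k=K$ and $m=M$, the ratio of the two bounds is less than $1+3/k$, uniformly in $m$. All our upper bounds hold a fortiori for the problem without orthogonality.

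\medskip
The proofs have two main steps. In Section~\ref{seccrit}, the conditions of order two are used to pass from unordered frames to the Grassmannian. In Section~\ref{secodd}, the remaining mod~2 obstruction is lifted to an integral Euler class. We evaluate that class on a Grassmannian with halved parameters, reduce mod~2 again, and repeat.

\medskip
The ingredients of the second step come from real enumerative geometry. Parities of characteristic numbers were used by Debarre and Manivel~\cite{DM} to find real linear spaces on complete intersections. Finashin and Kharlamov~\cite{FK} count such spaces with signs, by writing Euler classes in terms of Pontryagin classes. The comparison between real Grassmannians and complex ones of half the size is developed by Feh\'er and Matszangosz~\cite{FM}.

\section{Cohomology of Grassmannians and unordered frames}\label{seccrit}

Cohomology has $\F$ coefficients unless others are displayed. Let $W\subset O(k)$ be the group of signed permutation matrices, and let $D\subset W$ be its diagonal subgroup. Then $H^*(BD)=\F[x_1,\ldots,x_k]$, and restriction identifies $H^*(BO(k))$ with the subring of symmetric polynomials. Put
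$$x_S=\sum_{i\in S}x_i,\qquad T_j=\prod_{|S|=j}x_S.$$
Thus $T_1=x_1\cdots x_k$, and $T_2$ is the Vandermonde determinant mod~2. We write $T_j^{(k)}$ when the number of variables has to be specified.

\medskip
We use two standard facts. Let $e_j$, $h_j$ and $s_\lambda$ denote the elementary, complete and Schur symmetric polynomials.
\begin{itemize}
\item[(F1)] In the ring of symmetric polynomials in $k$ variables over $\Z$, the ideal $(h_j: j>b)$ is spanned by the $s_\lambda$ with $\lambda_1>b$; see~\cite[Section~9.4]{Ful}. In particular, the top degree of the quotient is $kb$, and in that degree the quotient is freely generated by $e_k^b$.
\item[(F2)] The map $H^*(BO(k))\to H^*(G_k(\R^n))$ induced by the tautological bundle is onto, with kernel $(h_j:j>n-k)$; see~\cite{Bor}.
\end{itemize}

For a non-zero symmetric polynomial $P\in\F[x_1,\ldots,x_k]$, define
$$\nu(P)=\min\{\,n\geq k: P\neq0\text{ in }H^*(G_k(\R^n))\,\}.$$
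The product $T_2s_\lambda$ is the sum of the permutations of the monomial $\prod_i x_i^{\lambda_i+k-i}$. Hence (F1) and (F2) give
\begin{equation}\label{nu}
\nu(P)\leq n\iff T_2P\notin(x_1^n,\ldots,x_k^n),
\end{equation}
and consequently
\begin{equation}\label{shift}
\nu(T_1P)=\nu(P)+1.
\end{equation}

For a real representation $V$ of $W$, let $P_V\in H^*(BD)$ be the restriction of its top Stiefel--Whitney class. This is a symmetric polynomial. Let $R_j\subset\operatorname{Sym}^j(\R^k)$ be the representation of $W$ spanned by the square-free monomials $v_S=\prod_{i\in S}v_i$, where $|S|=j$ and $v_1,\ldots,v_k$ is the standard basis. Then $P_{R_j}=T_j$.

The Stiefel manifold $V_k(\R^n)$ consists of the linear isometric embeddings $u\colon\R^k\to\R^n$. The group $O(k)$ acts freely on it by $g\cdot u=u\circ g^{-1}$.

\begin{proposition}\label{BU}
Let $V$ be a representation of $W$ with $P_V\neq0$, and let $n\geq\nu(P_V)$. Then every continuous $W$-equivariant map $V_k(\R^n)\to R_2\oplus V$ has a zero.
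\end{proposition}

\begin{proof}
The fiber of the bundle $\pi\colon BW\to BO(k)$ is the closed manifold $Y=O(k)/W$ of unordered $k$-tuples of mutually orthogonal lines in $\R^k$. Its dimension is $\binom k2=\dim R_2$. Write $\pi_!$ for integration along the fiber. We claim that
\begin{equation}\label{push}
\pi_!\bigl(\wt(R_2)\,\alpha\bigr)\big|_{BD}=\alpha|_{BD}\qquad\text{for all }\alpha\in H^*(BW).
\end{equation}

Identify $R_2$ with the space of symmetric matrices modulo the diagonal ones. The matrix $A=\operatorname{diag}(1,2,\ldots,k)$ defines a section
$$gW\longmapsto[\,g,\,g^{-1}Ag\,]$$
of the vector bundle $O(k)\times_WR_2$ over $Y$. This section is $D$-equivariant, since $D$ commutes with $A$. The eigenvalues of $A$ are distinct, so its only zero is the $D$-fixed point $y_0=W$. Its derivative at $y_0$ sends a skew-symmetric matrix $(X_{ij})$ to $((i-j)X_{ij})$, and is therefore an isomorphism. It follows that the $D$-equivariant top Stiefel--Whitney class of the bundle is $\iota_!(1)$, where $\iota$ is the inclusion of $y_0$.

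The pull-back of $\pi$ to $BD$ is the Borel construction $ED\times_DY\to BD$. The point $y_0$ gives a section of it, whose composite with the map to $BW$ is induced by $D\subset W$. Integration along the fiber commutes with pull-back. By the projection formula, the left side of~\eqref{push} is thus $\iota^*\alpha=\alpha|_{BD}$, as claimed.

Take $\alpha=\wt(V)$. Then~\eqref{push} says that $\pi_!\wt(R_2\oplus V)=P_V$ in $H^*(BO(k))$. The pull-back of $\pi$ to $G_k(\R^n)$ has total space $V_k(\R^n)/W$, and $P_V$ is non-zero on this Grassmannian. So the bundle associated with $R_2\oplus V$ over $V_k(\R^n)/W$ has a non-zero top Stiefel--Whitney class. Every section of it vanishes somewhere, and its sections are the equivariant maps in the statement.
\end{proof}

\begin{remark}
For $V=0$, Proposition~\ref{BU} is the statement behind Makeev's result~\cite{Mak}. Its role here is to make orthogonality cost nothing in the usual polynomial criterion. Results of the same kind appear in~\cite{BK,Mus}. The improvement in the dimension comes from the next section.
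\end{remark}

\section{Products of odd linear forms}\label{secodd}

Call a polynomial over $\F$ an \emph{odd product} if it is symmetric and is a product of linear forms $x_S$ with $|S|$ odd. By unique factorization, the odd products are the polynomials
\begin{equation}\label{oddprod}
P=\prod_{j\text{ odd}}T_j^{m_j}.
\end{equation}
Set $\omega(P)=\sum_jm_j\binom{k-1}{j-1}$. This is the number of linear factors of $P$ that involve $x_1$.

\begin{lemma}\label{halving}
Let $k=2h$, and let $P$ be an odd product in $k$ variables with $\omega(P)$ even. Then there is an odd product $P^\flat$ in $h$ variables such that
\begin{equation}\label{flat}
P(y_1,y_1,\ldots,y_h,y_h)=P^\flat(y_1,\ldots,y_h)^4,
\end{equation}
and it satisfies $\nu(P)\leq2\nu(P^\flat)$.
\end{lemma}

\begin{proof}
We may assume $P\neq1$. With the notation of~\eqref{oddprod}, let $V$ be the direct sum of $m_j$ copies of $\Lambda^j\R^k$, for all odd $j$. This is a representation of $O(k)$ with top Stiefel--Whitney class $P$. A reflection acts on $V$ with determinant $(-1)^{\omega(P)}=1$. The associated bundle over $BO(k)$ is therefore orientable. After choosing an orientation, it has an Euler class
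$$\chi\in H^*(BO(k);\Z)$$
whose reduction mod~2 is $P$.

We first construct $P^\flat$. Let $\mathbb T=SO(2)^h$, so that $H^*(B\mathbb T;\Z)=\Z[y_1,\ldots,y_h]$. The weights of $\Lambda^j\mathbb C^k$ are the sums of $j$ distinct members of the list $\pm y_1,\ldots,\pm y_h$. For odd $j$, each weight has coefficients in $\{0,\pm1\}$, an odd number of which are non-zero. In particular, $V$ has no zero weight. Up to sign, the restriction $E(y)$ of $\chi$ to $B\mathbb T$ is the product obtained by taking one weight from each opposite pair. Hence $E$ reduces mod~2 to a product of forms $y_S$ with $|S|$ odd, and
$$E(y)^2\equiv P(y_1,y_1,\ldots,y_h,y_h)\pmod2.$$

Being restricted from $BO(k)$, the polynomial $E$ is invariant under all permutations and all sign changes of the $y_i$. So
$$E(y)=F(y_1^2,\ldots,y_h^2)$$
for a homogeneous symmetric polynomial $F$ with integer coefficients. Let $P^\flat$ be the reduction of $F$ mod~2. Then $(P^\flat)^2\equiv E$. This proves~\eqref{flat} and, by unique factorization, shows that $P^\flat$ is an odd product.

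Now write $\nu(P^\flat)=h+b$. By Poincar\'e duality in $G_h(\R^{h+b})$, together with (F1) and (F2), there is a homogeneous symmetric polynomial $F'$ with integer coefficients such that
\begin{equation}\label{oddN}
FF'\equiv N\,e_h^{\,b}\pmod{(h_j:j>b)},\qquad\text{with $N$ an odd integer.}
\end{equation}
Consider $G=G_{2h}(\R^{2h+2b})$, which is orientable because $2h+2b$ is even. Let $\gamma$ be its tautological bundle. Define a ring homomorphism $\rho$ from the integral symmetric polynomials in $h$ variables to $H^*(G;\Z)$ by $\rho(e_i)=p_i(\gamma)$. Three observations hold in rational cohomology.
\begin{enumerate}
\item We have $\chi|_G=\rho(F)$. Indeed, $H^*(BO(k);\Q)$ injects into $H^*(B\mathbb T;\Q)$, where $p_i$ becomes $e_i(y_1^2,\ldots,y_h^2)$.
\item We have $\rho(h_j)=0$ for $j>b$. Indeed, $p(\gamma)p(\gamma^\perp)=1$ gives $\rho(h_j)=\pm p_j(\gamma^\perp)$, and $\gamma^\perp$ has rank $2b$.
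\item We have $\langle\rho(e_h^{\,b}),[G]\rangle=\pm1$. Indeed, $p_h(\gamma)^b$ is, up to sign, the Euler class of the orientable bundle $\gamma^{\oplus2b}$. Projecting the last $2b$ basis vectors of $\R^{2h+2b}$ onto $\gamma$ gives a section of this bundle with a single zero, and that zero is transverse.
\end{enumerate}
Together with~\eqref{oddN}, these yield
$$\langle\chi|_G\cdot\rho(F'),[G]\rangle=\pm N.$$
The class on the left is integral and $N$ is odd, so its reduction mod~2 is non-zero. That reduction is a multiple of $P$. Thus $P\neq0$ in $H^*(G)$, which means $\nu(P)\leq2(h+b)$.
\end{proof}

\begin{theorem}\label{parity}
Let $k$ be a power of two, and let $P$ be an odd product in $k$ variables. Then $k$ divides $\deg P$, and
$$\nu(P)=k+\frac{\deg P}{k}.$$
\end{theorem}

\begin{proof}
For odd $j$, the identity $j\binom kj=k\binom{k-1}{j-1}$ shows that $\frac1k\binom kj$ is an integer of the same parity as $\binom{k-1}{j-1}$. Hence $c=\deg P/k$ is an integer, and $c\equiv\omega(P)\pmod 2$. The inequality $\nu(P)\geq k+c$ holds because $G_k(\R^n)$ has dimension $k(n-k)$.

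We prove the reverse inequality by induction on $k$. If $k=1$, then $P=x_1^c$ and $\nu(P)=c+1$. Let $k=2h$. Multiplication by $T_1$ raises both $c$ and $\nu(P)$ by one, by~\eqref{shift}, so we may assume that $c$ is even. Lemma~\ref{halving} then applies. The odd product $P^\flat$ has degree $kc/4=hc/2$, and the inductive hypothesis gives
\[
\nu(P)\leq2\nu(P^\flat)=2(h+c/2)=k+c.\qedhere
\]
\end{proof}

\begin{example}
In eight variables, $T_1T_3$ has degree $64$, and $(T_1T_3)^\flat=T_1^2T_3^2$ in four variables. A second step gives $T_1^2$ in two variables, for which $\nu=4$. So $\nu(T_1T_3)\leq16$. It follows that the product of the $56$ forms $x_i+x_j+x_l$ is the top class of $G_8(\R^{15})$.
\end{example}

\begin{corollary}\label{BUodd}
Let $k$ be a power of two, and let $V$ be a representation of $W$ on which $-\mathrm{Id}$ acts as multiplication by $-1$. If $\dim V\leq k(n-k)$, then every continuous $W$-equivariant map $V_k(\R^n)\to R_2\oplus V$ has a zero.
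\end{corollary}

\begin{proof}
Every character of $D$ occurring in $V$ is a product of an odd number of coordinate characters. So $P_V$ is an odd product, and Theorem~\ref{parity} and Proposition~\ref{BU} apply.
\end{proof}

\section{Upper and lower bounds for orthogonal arrangements}\label{secbounds}

In this section $k\geq2$ is arbitrary. Fix a tuple $J=(J_1,\ldots,J_m)$ of subsets of $[k]$ with $\{1,2\}\subseteq J_1$, and put
$$P_J=\prod_{r=1}^m\prod_{j\in J_r}T_j.$$
A \emph{$J$-solution} for masses $\mu^1,\ldots,\mu^m$ is an orthogonal arrangement of $k$ hyperplanes that balances each $\mu^r$ in all the orders in $J_r$. The number of scalar equations imposed is $\deg P_J$.

\begin{proposition}\label{upper}
If $P_J\notin(x_1^{d+1},\ldots,x_k^{d+1})$, then any $m$ masses in $\R^d$ have a $J$-solution.
\end{proposition}

\begin{proof}
Let $V$ be the direct sum of the $R_j$ over all pairs $(r,j)$ with $j\in J_r$, except for $(1,1)$ and $(1,2)$. Then $P_J=T_1T_2P_V$. By~\eqref{nu}, the hypothesis says that $\nu(P_V)\leq d$. In particular $d\geq k$.

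Since masses vanish on hyperplanes, each function $H\mapsto\mu^r_S(H)$ is continuous, by dominated convergence.

Assume first that $\mu^1$ is positive on all non-empty open sets. For every unit vector $u$ there is then a unique $t(u)$ such that the hyperplane $\langle u,z\rangle=t(u)$ bisects $\mu^1$. The function $t$ is odd. It is bounded and has a closed graph, so it is continuous. A frame $u=(u_1,\ldots,u_k)$ thus determines an arrangement $H(u)=(u_i,t(u_i))_i$, which balances $\mu^1$ in order $1$.

For each pair $(r,j)\neq(1,1)$ with $j\in J_r$, consider the map
$$V_k(\R^d)\to R_j,\qquad u\longmapsto\sum_{|S|=j}\mu^r_S(H(u))\,v_S.$$
Reversing $u_i$ changes the sign of exactly those coefficients with $i\in S$, and permuting the $u_i$ permutes the coefficients. So these maps are $W$-equivariant. Together they form a map to $R_2\oplus V$, which has a zero $u$ by Proposition~\ref{BU}. Then $H(u)$ is a $J$-solution.

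In general, let $g$ be the standard Gaussian density. Choose a $J$-solution $H_\varepsilon$ for the masses $\mu^1+\varepsilon g\,dz,\mu^2,\ldots,\mu^m$, where $\varepsilon>0$. Take a ball containing more than half of both $\mu^1$ and $g\,dz$. Every hyperplane of every $H_\varepsilon$ meets this ball. Hence the $H_\varepsilon$ converge along a sequence $\varepsilon\to0$, and by continuity the limit is a $J$-solution for the original masses.
\end{proof}

The lower bound is the parameter count, as in~\cite{Ram,Sim}. We include a proof in the form that we need.

\begin{proposition}\label{lower}
If $kd<\deg P_J+\binom k2$, then there are $m$ masses in $\R^d$, with smooth positive densities, that have no $J$-solution.
\end{proposition}

\begin{proof}
If $d<k$, there is no orthogonal arrangement at all, so let $d\geq k$. We look for densities $g(1+\psi_r)$, where $g$ is the standard Gaussian density, $\psi_r\in C_c^\infty(\R^d)$ and $|\psi_r|<1/2$. A hyperplane bisecting such a mass is at distance less than $2$ from the origin. So all $J$-solutions lie in the manifold
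$$X=V_k(\R^d)\times(-2,2)^k,\qquad\dim X=kd-\binom k2.$$

All $2^k$ open orthants of an orthogonal arrangement $H$ are non-empty. Placing a bump function in each of them shows that the linear map
$$\psi\longmapsto\left(\int g(z)\psi(z)\prod_{i\in S}\sgn\bigl(\langle u_i,z\rangle-t_i\bigr)\,dz\right)_{S\subseteq[k]}$$
is onto $\R^{2^k}$, because the character table of $\{\pm1\}^k$ is invertible. The same bump functions work for all arrangements near $H$. By compactness of $V_k(\R^d)\times[-2,2]^k$, there is a finite-dimensional space $\Psi\subset C^\infty_c(\R^d)$ on which this map is onto for every $H\in X$.

Let $\Theta\colon X\times\Psi^m\to\R^{\deg P_J}$ have the components $\mu^r_S(H)$, for $|S|\in J_r$, where $\mu^r=g(1+\psi_r)\,dz$. The map $\Theta$ is smooth. Indeed, $H$ is locally the image of the coordinate arrangement under a rigid motion depending smoothly on $H$. After this change of variables, we are integrating a smooth family of Schwartz functions against a fixed bounded function.

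By the choice of $\Psi$, the map $\Theta$ is a submersion. Its zero set is thus empty or a manifold of dimension
$$\dim\Psi^m+\dim X-\deg P_J<\dim\Psi^m.$$
The projection of this set to $\Psi^m$ has measure zero. Any sufficiently small $(\psi_1,\ldots,\psi_m)$ outside the projection gives the required masses.
\end{proof}

\section{Exact values when $k$ is a power of two}

\begin{theorem}\label{sharp}
Let $k\geq2$ be a power of two, and let $I_1,\ldots,I_m$ be sets of odd integers in $[k]$ with $1\in I_1$. Put $J=(I_1\cup\{2\},I_2,\ldots,I_m)$ and
$$d_0=k-1+\frac1k\sum_{r=1}^m\sum_{j\in I_r}\binom kj.$$
Then every $m$-tuple of masses in $\R^d$ has a $J$-solution if and only if $d\geq d_0$.
\end{theorem}

\begin{proof}
We have $P_J=T_2P$, where $P$ is an odd product of degree $k(d_0-k+1)$. Theorem~\ref{parity} gives $\nu(P)=d_0+1$. If $d\geq d_0$, then~\eqref{nu} shows that $P_J\notin(x_1^{d+1},\ldots,x_k^{d+1})$, and Proposition~\ref{upper} applies. On the other hand,
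$$\deg P_J+\binom k2=k(d_0-k+1)+k(k-1)=kd_0.$$
So Proposition~\ref{lower} applies if $d<d_0$.
\end{proof}

\begin{corollary}\label{eight}
If $k\geq4$ is a power of two, then $\Delta^{\perp}(1,3/k)=(k+1)(k+2)/6$.
\end{corollary}

\begin{proof}
Take $m=1$ and $I_1=\{1,3\}$. Then $d_0=k+(k-1)(k-2)/6$, which is the stated number.
\end{proof}

\begin{example}
An arrangement balances a mass in all odd orders exactly when every orthant has the same measure as the opposite one. Let $k\geq2$ be a power of two. By Theorem~\ref{sharp},
$$k-1+\frac{m\,2^{k-1}}{k}$$
is the least dimension in which any $m$ masses admit $k$ mutually orthogonal hyperplanes such that opposite orthants have equal measure for each mass, and any two of the hyperplanes equipartition the first mass.
\end{example}

\section{Several masses and other values of $k$}

Write $\nu_k(B)=\nu\bigl((T_3^{(k)})^B\bigr)$ and $\nu_k=\nu_k(1)$.

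\begin{lemma}\label{frob}
If $k\geq3$ and $M\geq m$ is a power of two, then $\Delta^{\perp}(m,3/k)\leq M\nu_k$. Moreover, $\nu_k-k\leq\nu_K-K$ whenever $k\leq K$.
\end{lemma}

\begin{proof}
By~\eqref{nu}, the polynomial $T_1T_2T_3$ has a monomial with all exponents at most $\nu_k$. Raising to the power $M$ is additive over $\F$, so $(T_1T_2T_3)^M$ has a monomial with all exponents at most $M\nu_k$. The same is then true of its divisor $(T_1T_2T_3)^m$. Proposition~\ref{upper} gives the first assertion.

For the second, take a monomial of $T_2^{(K)}T_3^{(K)}$ with all exponents less than $\nu_K$. Its exponents are distinct, and by symmetry we may arrange them in increasing order. The first $k$ of them are then less than $\nu_K-(K-k)$. Since $T_2^{(k)}T_3^{(k)}$ divides $T_2^{(K)}T_3^{(K)}$, it has a monomial dividing the chosen one. Now use~\eqref{nu}.
\end{proof}

\begin{corollary}\label{several}
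Let $k\geq3$, and let $K\geq k$ and $M\geq m$ be powers of two. Then
$$\frac{m(k^2+5)}{6}+\frac{k-1}{2}\leq\Delta^{\perp}(m,3/k)\leq M\left(k+\frac{(K-1)(K-2)}{6}\right).$$
\end{corollary}

\begin{proof}
The lower bound is Proposition~\ref{lower}, since $\deg(T_1T_2T_3)=k(k^2+5)/6$. For the upper bound, Theorem~\ref{parity} gives $\nu_K-K=(K-1)(K-2)/6$, and Lemma~\ref{frob} applies.
\end{proof}

This upper bound is weak when $k$ is slightly larger than a power of two. In that range it is better to stop the halving process at three or five variables.

\begin{proposition}\label{allk}
We have $\Delta^{\perp}(1,3/k)\leq\nu_k\leq\frac{26}{75}k^2+O(k)$.
\end{proposition}

\begin{proof}
Consider $P=T_1^AT_3^B$ in $2h$ variables, where $A\in\{0,1\}$ is chosen so that $A+B(h-1)$ is even. Since $\binom{2h-1}{2}\equiv h-1\pmod2$, the number $\omega(P)$ is even. Under the substitution in~\eqref{flat}, $T_1$ becomes $T_1^2$ and $T_3$ becomes $T_1^{2(h-1)}T_3^8$. Hence
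$$P^\flat=T_1^{(A+B(h-1))/2}\,T_3^{2B}.$$
Lemma~\ref{halving} and~\eqref{shift} give
$$\nu_{2h}(B)\leq2\nu_h(2B)+B(h-1).$$
Iterating $a$ times, we obtain
\begin{equation}\label{iter}
\nu_{2^ah}\leq2^a\nu_h(2^a)+2^{a-1}(2^a-1)h-\frac{4^a-1}{3}.
\end{equation}

Suppose that $T_3^{(h)}$ has a monomial with all exponents at most $\tau$, and let $2^a\geq h$. The exponents in $T_2^{(h)}$ are less than $h$, so no cancellation occurs in its product with $(T_3^{(h)})^{2^a}$. Thus $\nu_h(2^a)\leq2^a\tau+h$. For fixed $h$, inequality~\eqref{iter} becomes
\begin{equation}\label{base}
\nu_{2^ah}\leq\Bigl(\tau+\frac h2-\frac13\Bigr)4^a+O(2^a).
\end{equation}

For $h=3$ we can take $\tau=1$. For $h=5$ we can take $\tau=3$, as we now check. Put $e=x_1+\cdots+x_4$, and write
$$T_3^{(5)}=T_3^{(4)}\prod_{1\leq i<j\leq4}(x_5+x_i+x_j).$$
Grouping complementary pairs turns the last product into $\prod_{s=1}^3(x_5^2+ex_5+q_s)$, where the $q_s$ do not involve $x_5$. The coefficient of $x_5^3$ in it is $e^3=\sum_{i,j}x_i^2x_j$. Direct expansion gives
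$$T_3^{(4)}=x_1x_2x_3x_4+\sum_{i\neq j}x_i^3x_j.$$
The monomial $x_1^3x_2^2x_3x_4$ arises in $T_3^{(4)}e^3$ in exactly three ways, namely from the terms $x_1x_2x_3x_4$, $x_1^3x_3$ and $x_1^3x_4$ of $T_3^{(4)}$. So $x_1^3x_2^2x_3x_4x_5^3$ occurs in $T_3^{(5)}$.

Finally, choose $a$ with $4\cdot2^a<k\leq8\cdot2^a$. By Lemma~\ref{frob}, $\nu_k$ increases with $k$. Up to an error $O(k)$, inequality~\eqref{base} and Theorem~\ref{parity} therefore bound $\nu_k$ by
$$
\begin{array}{ll}
\frac{31}{6}\,4^a\leq\frac{31}{96}\,k^2&\quad\text{if }4\cdot2^a<k\leq5\cdot2^a,\\[2mm]
\frac{52}{6}\,4^a\leq\frac{26}{75}\,k^2&\quad\text{if }5\cdot2^a<k\leq6\cdot2^a,\\[2mm]
\frac{64}{6}\,4^a\leq\frac{8}{27}\,k^2&\quad\text{if }6\cdot2^a<k\leq8\cdot2^a.
\end{array}
$$
The largest of the three constants is $26/75$.
\end{proof}

\begin{remark}
The criterion in Proposition~\ref{upper} cannot give the parameter count for every $k$. For $k=5$ the count is $7$, but $\nu_5>7$. To see this, consider the alternating form $\langle u\times v,w\rangle$ defined by the cross product of $\R^7$. If it vanished on a $5$-dimensional subspace $L$, then for a unit vector $u\in L$ the map $v\mapsto u\times v$ would embed the $4$-dimensional space $L\cap u^\perp$ in the $2$-dimensional space $L^\perp$. So the form defines a nowhere vanishing section of $\Lambda^3\gamma$ over $G_5(\R^7)$, and $T_3=0$ there. We do not know whether $\Delta^{\perp}(1,3/5)=7$, nor whether $\Delta^{\perp}(1,3/k)\sim k^2/6$ as $k$ runs through all integers.
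\end{remark}

\end{document}
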